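# Multicut Problems in Embedded Graphs: A Short Proof of the Classification by Demand Pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Focke, Hörsch, Li, and Marx determined how the complexity of Multicut on graphs of genus $g$ with $t$ terminals depends on the class of allowed demand graphs. We give a short proof of their classification that uses no earlier algorithm or hardness result for Multicut. The upper bounds come from one algorithm based on linear algebra over $\mathbb F_2$. The lower bounds come from one reduction, which places a weighted grid with three terminals into every triangle of a barycentric subdivision. The combinatorial step that links the two needs only the pigeonhole principle.

## 1 Introduction

Two vertices of a graph can be separated optimally in polynomial time, but separating three vertices from one another is NP-hard [6]. On a fixed surface, every fixed number of terminals can be handled in polynomial time, and the question becomes how large the exponent has to be. The general problem is the following.

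> **Multicut**
>
> **Input:** A graph $G$ with nonnegative edge weights $w$, and a *demand graph* $H$ on a set $T\subseteq V(G)$ of *terminals*.
>
> **Output:** A *multicut* of minimum weight, that is, a lightest set $S\subseteq E(G)$ such that no component of $G\setminus S$ contains both ends of an edge of $H$.

We write $n=|V(G)|$ and $t=|T|$, and use $g$ and $\vec g$ for the Euler genus and the orientable genus of $G$. The letter $f$ in a running time denotes a computable function. Logarithms are binary, and $[m]=\{1,\dots,m\}$.

Colin de Verdière [3] solved Multicut in time $f(g,t)n^{O(\sqrt{g^2+gt+t})}$. For complete demand graphs, Marx [15] and Cohen-Addad et al. [2] proved almost matching lower bounds under the Exponential-Time Hypothesis (ETH). Focke, Hörsch, Li, and Marx [8] then treated $\mathrm{Multicut}(\mathcal H)$, the restriction to demand graphs from a class $\mathcal H$. Their result uses the following notions.

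- An *extended biclique* is a complete bipartite graph plus any number of isolated vertices.
- The *distance* of $H$ is the least number of vertex deletions that turn $H$ into an extended biclique.
- $H$ is *trivial* if it is an extended biclique or has at most two edges. A trivial graph has distance at most 1.
- A *projection* of $H$ arises by repeatedly deleting a vertex or identifying two nonadjacent vertices.

**Theorem 1.1** (Focke et al. [8, Theorem 1.6]). *Let $\mathcal H$ be a computable class of graphs that is closed under projections.*

1. *If all graphs in $\mathcal H$ are trivial, then $\mathrm{Multicut}(\mathcal H)$ is solvable in polynomial time.*
2. *Suppose that $\mathcal H$ contains a nontrivial graph and has bounded distance.*
   - *(a) $\mathrm{Multicut}(\mathcal H)$ is solvable in time $f(g,t)n^{O(g+1)}$.*
   - *(b) Under ETH, there is a universal $\alpha>0$ such that for no fixed $\vec g\ge0$ can the unweighted instances with three terminals and orientable genus at most $\vec g$ be solved in time $O(n^{\alpha(\vec g+1)/\log(\vec g+2)})$.*
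3. *Suppose that $\mathcal H$ has unbounded distance.*
   - *(a) $\mathrm{Multicut}(\mathcal H)$ is solvable in time $f(g,t)n^{O(\sqrt{g^2+gt+t})}$.*
   - *(b) Under ETH, there is a universal $\alpha>0$ such that for no fixed $\vec g\ge0$ and $t\ge3$ can the unweighted instances with at most $t$ terminals and orientable genus at most $\vec g$ be solved in time $O(n^{\alpha\sqrt{\vec g^{\,2}+\vec gt+t}/\log(\vec g+t)})$.*

### 1.1 Our Contributions

We give a simpler proof of all parts of Theorem 1.1. The proof in [8] builds on the cut graphs and crossing bounds of [3], Ramsey's theorem, the four-terminal gadget of [15], the reductions of [2], expanders, and Marx's treewidth lower bound for constraint satisfaction [14]. We need none of these. Apart from textbook material, we use three general facts, stated as Propositions 1.6, 2.1, and 2.2. None of them concerns cuts.

The proof also yields 3(b) with $\log(\vec g+2)$ in place of $\log(\vec g+t)$. It therefore includes the tight planar bound, which required a separate argument in [8].

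Two preprints from October 2026 report subexponential algorithms for 3-SAT; see [16] for an account. If they are correct, then 2(b) and 3(b) hold vacuously. We do not use them. We prove these parts by an unconditional reduction (Theorem 1.5), and its gadget also gives W[1]-hardness, which does not depend on ETH (Remark 4.4).

### 1.2 Our Techniques

**Algorithmic results.** One algorithm covers both 2(a) and 3(a).

**Theorem 1.2.** *If $H$ has distance $\mu$, then Multicut can be solved in time $f(g,t)n^{O(\gamma+1)}$, where $\gamma=\min\{\sqrt{g^2+gt+t},\,(g+1)\mu\}$. If $H$ is trivial, then it can be solved in polynomial time.*

As in [3], we view an optimal solution as a union of a few paths in the dual graph, guess how they are connected, and place their endpoints by dynamic programming. The algorithms of [3, 8], also used in [10], record how each path crosses a cut graph, so they must first bound the number of crossings. We record only a vector of $g+t-1$ bits per path, and no such bound is needed.

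These vectors are the homology signatures used for minimum cuts by Chambers et al. [1]. Homology also appears in the correctness proof of [3]. The observation behind the bound $(g+1)\mu$ is from [8].

**Combinatorial results.** The next two statements are from [8].

**Lemma 1.3.** *Every nontrivial graph has an induced subgraph on at most six vertices of which the triangle is a projection.*

**Theorem 1.4.** *A projection-closed class of unbounded distance contains all complete graphs or all complete tripartite graphs.*

We keep the idea from [8] of packing triangles and merging them into $K_{s,s,s}$. A case distinction on the chromatic number replaces Ramsey's theorem, and Lemma 1.3 finds the triangles directly.

**Complexity results.** Both lower bounds follow from the next theorem.

**Theorem 1.5.** *There is a universal constant $\kappa$ with the following property. Fix $\vec g\ge0$ and $t\ge3$, and put*
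$$\rho=\frac{\sqrt{\vec g^{\,2}+\vec gt+t}}{\log(\vec g+2)}.$$
*Given an $N$-vertex graph $\Gamma$ of maximum degree at most 4, one can compute in time $O(2^{\kappa N/\rho})$ an unweighted instance $(G,H)$ and a number $\lambda$ such that $\Gamma$ is 3-colorable if and only if $(G,H)$ has a multicut of size at most $\lambda$. The instance has orientable genus at most $\vec g$ and between 3 and $t$ terminals. We may require $H$ to be complete, or require it to be complete tripartite with nonempty parts.*

Encoding values by the positions at which the sides of a weighted grid are cut is an idea of Marx [15], carried to surfaces in [2]. Our gadget appears to be new. It has three terminals, its optimal cuts have the shape of a letter T, and its analysis is one short lemma.

To start from 3-coloring, we use the embedding method of [14], in the spirit of its simplifications in [4, 12]. We route through evenly spread intermediate points as in [18], and replace the nodes of a network by grids as in [2, 9].

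### 1.3 Proof of the Main Result

We use the following standard consequence of the sparsification lemma [11].

**Proposition 1.6** (see [4, 5]). *Under ETH, there is an $\varepsilon>0$ such that 3-colorability of $N$-vertex graphs of maximum degree at most 4 cannot be decided in time $O(2^{\varepsilon N})$.*

*Proof of Theorem 1.1.* Parts 1, 2(a), and 3(a) follow from Theorem 1.2.

In case 2 the class contains the triangle, by Lemma 1.3, and we take $t=3$. In case 3 it contains all complete graphs or all complete tripartite graphs, by Theorem 1.4. In both cases, Theorem 1.5 produces instances of $\mathrm{Multicut}(\mathcal H)$.

Let $\alpha=\varepsilon/\kappa$. The exponents in 2(b) and 3(b) are at most $\alpha\rho$, so it suffices to exclude time $O(n^{\alpha\rho})$. If $\alpha\rho<1$, this time is too short to read the input. (For two terminals joined by $\lambda+1$ paths of length two, the answer depends on every path.) If $\alpha\rho\ge1$, then the reduction followed by the algorithm decides 3-colorability in time
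$$O(2^{\kappa N/\rho}+2^{\kappa\alpha N})=O(2^{\varepsilon N}),$$
contrary to Proposition 1.6. ∎

## 2 Algorithmic Results

In this section we prove Theorem 1.2. For $U\subseteq V(G)$, let $\delta(U)$ be the set of edges with exactly one end in $U$.

### 2.1 Prerequisites

**Proposition 2.1** ([13, 17]). *An embedding of a connected graph in a surface of minimum Euler genus, or in an orientable surface of minimum genus, is cellular: all its faces are disks. An embedding of minimum Euler genus can be computed in time $f(g)n^{O(1)}$.*

**Proposition 2.2** ([7, Theorem 12 with Lemmas 4 and 10]). *A graph $C$ of Euler genus at most $g$ has treewidth at most $2\sqrt{(2g+3)|V(C)|}$. If $C$ is connected and has diameter $d$, then its treewidth is less than $(2g+3)(d+1)$.*

We may treat the components of $G$ separately and merge parallel edges. So assume that $G$ is simple, connected, and cellularly embedded, and that $t\ge2$. Put a new vertex into every face and join it to all corners of that face by edges of weight 0. This does not change the optimum.

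From now on, $G=(V,E)$ denotes this triangulation. Its dual $D$ is a connected cubic multigraph with $O(n+g)$ vertices. We identify the edges of $D$ with those of $G$.

### 2.2 Signatures and Templates

Regard subsets of $E$ as vectors over $\mathbb F_2$. Let $Z$ be the cycle space of $D$, that is, the space of edge sets with even degree at every vertex of $D$. By Euler's formula,
$$\dim Z=|E|-|V(D)|+1=|V|-1+g.$$
Every cut $\delta(U)$ lies in $Z$, because it contains zero or two edges of each triangle. The map $U\mapsto\delta(U)$ is linear with kernel $\{\emptyset,V\}$. Hence
$$Z_0=\{\delta(U):U\cap T=\emptyset\}$$
has dimension $|V|-t$, and its codimension in $Z$ is $h=g+t-1$.

By Gaussian elimination, compute a linear map $\sigma:\mathbb F_2^E\to\mathbb F_2^h$ with $Z\cap\ker\sigma=Z_0$. It has the following property.

> $(*)$ If $Y\in Z$ and $\sigma(Y)=\sigma(\delta(U))$, then $Y=\delta(U')$ for some $U'$ with $U'\cap T=U\cap T$.

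Indeed, $Y+\delta(U)=\delta(U_0)$ for some $U_0$ disjoint from $T$, and we can take $U'=U\mathbin{\triangle}U_0$.

The *signature* of a walk in $D$ is the sum of $\sigma$ over its edges, counted with multiplicity. A *template* is a multigraph $C$, possibly with loops, together with a label $s(e)\in\mathbb F_2^h$ on each edge. A *realization* of $C$ consists of a map $\varphi:V(C)\to V(D)$ and, for each edge $e=uv$ of $C$, a walk of signature $s(e)$ from $\varphi(u)$ to $\varphi(v)$. Its *cost* is the total weight of the walks, and its *support* is the set of edges they use.

Fix a minimum-weight multicut $S$ with as few edges as possible. Call the components of $G\setminus S$ *regions*. No edge can be dropped from $S$, so

> $(**)$ every edge of $S$ joins two distinct regions that contain the two ends of a demand edge.

In particular, every region contains a terminal. Moreover, a triangle of $G$ has 0, 2, or 3 edges in $S$ according to whether it meets 1, 2, or 3 regions. Thus $S$ forms a subgraph of $D$ with all degrees 2 or 3.

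Suppress the vertices of degree 2 in this subgraph, but keep one vertex in each component that is a cycle. Call the result $C_S$. Each edge $e$ of $C_S$ stands for a path or cycle $Q_e$ of $D$, and we label it by $s(e)=\sigma(Q_e)$. The walks $Q_e$ form a realization of cost $w(S)$.

**Lemma 2.3.** *The support of every realization of $C_S$ is a multicut.*

*Proof.* Let $U$ be the vertex set of a region. The set $\delta(U)$ is contained in $S$ and has even degrees in $D$. It is therefore the union of the $Q_e$ over some set $A\subseteq E(C_S)$ that has even degrees in $C_S$.

In the given realization, add up modulo 2 the walks that belong to $A$, and call the resulting edge set $Y$. The endpoints of these walks cancel in pairs, so $Y\in Z$. Also,
$$\sigma(Y)=\sum_{e\in A}s(e)=\sigma(\delta(U)).$$
By $(*)$, the support contains a cut that separates the terminals in $U$ from all other terminals. This holds for every region, so all demand pairs are separated. ∎

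**Lemma 2.4.** *The template $C_S$ has at most $2h$ vertices and $3h$ edges. Its treewidth is at most*
$$\beta=\min\{2\sqrt{2h(2g+3)},\ 3\mu(2g+3)\}.$$

*Proof.* If $\delta(U)\subseteq S$, then $U$ is a union of regions, so $U$ is empty or contains a terminal. Hence $\sigma$ is injective on $\{Y\in Z:Y\subseteq S\}$, and the cycle space of $C_S$ has dimension at most $h$.

A component of $C_S$ is either one vertex with a loop, contributing 1 to this dimension, or a cubic graph on some number $b$ of vertices, contributing $b/2+1$. This gives the size bounds. Since $C_S$ is drawn on the same surface as $G$, Proposition 2.2 gives the first treewidth bound.

For the second bound, let $X$ be a set of $\mu$ terminals such that $H-X$ is an extended biclique, with sides $B_1$ and $B_2$. No region meets both $B_1$ and $B_2$. By $(**)$, if two adjacent regions avoid $X$, then one meets $B_1$ and the other meets $B_2$. Therefore three pairwise adjacent regions cannot all avoid $X$.

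It follows that each vertex $p$ of degree 3 in $C_S$ is a triangle with a corner in a region that meets $X$. Draw an edge from $p$ to this corner. These edges, the regions, and $C_S$ form a graph drawn without crossings. Contract each region that meets $X$ to a single vertex, and delete the other regions.

The result has Euler genus at most $g$ and contains $C_S$. Each of its components is a single vertex or has a dominating set of size at most $\mu$. A shortest path has at most three vertices in any closed neighborhood, so a component of the latter kind has diameter less than $3\mu$. Proposition 2.2 gives the second bound. ∎

### 2.3 The Algorithm

*Proof of Theorem 1.2.* Build a graph on $V(D)\times\mathbb F_2^h$ as follows. For each edge $e=pq$ of $D$ and each $z\in\mathbb F_2^h$, join $(p,z)$ to $(q,z+\sigma(e))$ by an edge of weight $w(e)$. The distance $d_s(p,q)$ from $(p,0)$ to $(q,s)$ is the least weight of a walk of signature $s$ from $p$ to $q$. Compute all these distances, and compute $\mu$ by brute force.

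Enumerate the $f(g,t)$ templates $C$ that satisfy the bounds of Lemma 2.4. Finding a cheapest realization of $C$ amounts to minimizing
$$\sum_{e=uv\in E(C)}d_{s(e)}(\varphi(u),\varphi(v))$$
over all maps $\varphi:V(C)\to V(D)$. Standard dynamic programming over a tree decomposition of $C$ does this in time $f(g,t)n^{\beta+O(1)}$, and $\beta=O(\gamma)$.

Among the supports found, output the lightest one that is a multicut. By Lemma 2.4, one of the templates is $C_S$. By Lemma 2.3, it yields a multicut, and the weight of this multicut is at most $w(S)$.

Finally, suppose that $H$ is trivial, and discard its isolated vertices. Given any multicut, merge the terminals that lie in a common component. This turns $H$ into a bipartite graph: either no component meets both sides of the biclique, or there are at most two edges and no loop. So the multicut contains a cut $\delta(U)$ that separates every demand pair. Then $U\cap T$ is a color class of one of the at most four proper 2-colorings of $H$. One minimum cut computation per coloring finds the optimum. ∎

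## 3 Combinatorial Results

We write $P_m$ for the path on $m$ vertices.

*Proof of Lemma 1.3.* Let $H$ be nontrivial. If $H$ contains a triangle, we are done. If it contains an induced $P_4$, identify the two ends of this path.

Otherwise $H$ is bipartite, since a shortest odd cycle would be a triangle or contain an induced $P_4$. Every component with an edge is complete bipartite, since a shortest path between nonadjacent vertices on opposite sides would contain an induced $P_4$.

As $H$ is nontrivial, it has at least two such components and at least three edges. So it has an induced subgraph consisting of three disjoint edges, or of a $P_3$ and a disjoint edge. Gluing these paths end to end gives a $P_4$, and then a triangle. ∎

*Proof of Theorem 1.4.* Identifying each color class of an optimal coloring turns a graph of chromatic number $\chi$ into $K_\chi$. So if the chromatic number is unbounded on the class $\mathcal H$, then $\mathcal H$ contains all complete graphs. Assume instead that every graph in $\mathcal H$ is $\chi$-colorable.

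Fix $s$, put $m=\chi^3s^3$, and take $H\in\mathcal H$ of distance greater than $6m+1$. Deleting at most $6m$ vertices from $H$ leaves a nontrivial graph. Repeated use of Lemma 1.3 therefore finds $m$ disjoint vertex sets that can each be projected to a triangle. Carrying out these projections gives a graph in $\mathcal H$ with $m$ disjoint triangles.

Color this graph properly with $\chi$ colors. Some $s^3$ of the triangles receive the same three colors, say 1, 2, and 3. Index them by the triples $(i_1,i_2,i_3)\in[s]^3$ and delete all other vertices. For each $j\in[3]$, identify the vertices of color $j$ whose triangles have the same index $i_j$. Only vertices of equal color are identified, so this is a projection.

The result is $K_{s,s,s}$. Every complete tripartite graph is an induced subgraph of some $K_{s,s,s}$. ∎

## 4 Lower Bounds

In this section we prove Theorem 1.5. We first build the gadget, then use it to express an arbitrary constraint satisfaction problem on a surface, and finally encode 3-coloring by such a problem.

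### 4.1 The Triangle Gadget

Let $\Delta\ge2$ and $R\subseteq[\Delta]^2$. The gadget $G_R$ has vertices $(i,y)$ for $0\le i\le\Delta$ and $y\in[\Delta]$, and one further vertex $a$. We write $(i,\Delta+1)=a$ for every $i$. The edges form the following paths.

- For $0\le i\le\Delta$, *column* $i$ has the $y$-th edge $(i,y)(i,y+1)$, where $y\in[\Delta]$.
- For $y\in[\Delta]$, *row* $y$ has the $x$-th edge $(x-1,y)(x,y)$, where $x\in[\Delta]$.

The *corners* are $a$, $b=(0,1)$, and $c=(\Delta,1)$. The gadget is planar and is bounded by three *sides* with $\Delta$ edges each: column 0, column $\Delta$, and row 1. We call row 1 the *base*.

Let $m=\Delta+1$ be the number of columns, and put $M=m^4$ and $W=M^2+mM$. Let $\eta(x,y)=1$ if $(x,y)\in[\Delta]^2\setminus R$, and $\eta(x,y)=0$ otherwise. In particular, $\eta(x,0)=0$. The weights are the following positive integers.

- The $y$-th edge of each column has weight $M-my$.
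- The $x$-th edge of row $y$ has weight $m^2+\eta(x,y)-\eta(x,y-1)$, plus $M^2$ if $y=1$.

For $x,y\in[\Delta]$, let $S(x,y)$ consist of the $y$-th edge of every column and the $x$-th edge of each of the rows $1,\dots,y$. Its removal leaves three components, each containing one corner.

```
a     a     a     a     (one vertex)
|     |     |     |
o-----o-----o-----o     row 3
*     *     *     *
o-----o--*--o-----o     row 2
|     |     |     |
b-----o--*--o-----c     row 1 (base)
```

*Figure 1. The gadget for $\Delta=3$. The edges of $S(2,2)$ are marked by stars.*

Raising the bar of the T saves as much in the columns as it costs in the rows, and the $\eta$-terms telescope:
$$w(S(x,y))=m(M-my)+M^2+ym^2+\eta(x,y)=W+\eta(x,y).\tag{1}$$

**Lemma 4.1.** *Every edge set $F$ that separates the three corners pairwise has weight at least $W$. Equality holds exactly when $F=S(x,y)$ for some $(x,y)\in R$.*

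*Proof.* By (1), it suffices to show that $w(F)\le W$ forces $F=S(x,y)$ for some $x,y$.

Base edges weigh more than $M^2$, and $2M^2>W$. So $F$ contains exactly one base edge, say the $x$-th. Every base vertex is then connected to $b$ or $c$, and hence $F$ meets every column.

Column edges weigh more than $M-m^2$, and $(m+1)(M-m^2)>mM$. So $F$ contains exactly one edge of each column $i$, say the $y_i$-th. Let $y=\max_i y_i$.

We claim that $F$ meets every row $j\le y$. Suppose that row $j$ is intact. It is connected to the base through a column with $y_i=y$, so it is not connected to $a$. Thus $y_i\ge j$ for all $i$. But then columns 0 and $\Delta$ connect row $j$ to both $b$ and $c$, a contradiction.

If some $y_i$ is smaller than $y$, the claim gives
$$w(F)\ge\bigl(m(M-my)+m\bigr)+\bigl(M^2+y(m^2-1)\bigr)=W+m-y>W.$$
Hence $y_i=y$ for all $i$. For each $j\le y$, the two ends of the $x$-th edge of row $j$ are now connected to $b$ and $c$, respectively, through their columns and the base. So $F\supseteq S(x,y)$. Since $w(S(x,y))\ge W$ and all weights are positive, $F=S(x,y)$. ∎

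### 4.2 From Constraint Satisfaction to Multicut

A *CSP on a graph $P$* specifies a set of values for each vertex and a set of allowed pairs of values for each edge. A *solution* chooses one value per vertex so that every edge receives an allowed pair. Let $\Delta\ge2$ bound the sizes of all these sets, and number the elements of each set.

**Lemma 4.2.** *Let $P$ be a connected simple graph with at least one edge, cellularly embedded in an orientable surface. Given a CSP on $P$, one can compute in time polynomial in $\Delta+|E(P)|$ an unweighted graph $G$ on the same surface, a number $\lambda$, and at most $2|E(P)|+2$ terminals of three types, with the following properties.*

1. *If the CSP has a solution, then some $\lambda$ edges separate all terminals from one another.*
2. *If at most $\lambda$ edges separate all pairs of terminals of different types, then the CSP has a solution.*

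*Proof.* The barycentric subdivision of $P$ has one node for each vertex, edge, and face of $P$. These nodes are the terminals, and their types are "vertex", "edge", and "face". By Euler's formula there are at most $2|E(P)|+2$ of them.

Each triangle of the subdivision has corners $v$, $e$, $\phi$, where $v$ is an end of the edge $e$ and $\phi$ is a face. Draw a copy of $G_R$ in this triangle with $a=v$, $b=e$, $c=\phi$, and
$$R=\{(x,y):\text{the $x$-th allowed pair of $e$ gives $v$ its $y$-th value}\}.$$
A side shared by two triangles is column 0 in both gadgets, column $\Delta$ in both, or the base in both. Identify the corresponding vertices of these two paths, and keep both copies of each edge. The gadgets are then edge-disjoint, and their union is drawn on the surface. Let $\lambda$ be $W$ times the number of triangles.

Suppose that a solution gives each vertex $v$ its $y_v$-th value and each edge $e$ its $x_e$-th allowed pair. In each triangle $(v,e,\phi)$, delete $S(x_e,y_v)$. By (1), the total weight is $\lambda$. Label each vertex of a gadget by the corner to which it remains connected within that gadget. Two gadgets cut a shared side at the same position, so their labels agree. Every remaining edge joins vertices with equal labels, and every terminal is its own label. Hence all terminals are separated.

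Conversely, suppose that a set of weight at most $\lambda$ separates all terminals of different types. It separates the corners of every gadget. By Lemma 4.1 and the choice of $\lambda$, its restriction to each gadget is some $S(x,y)$ with $(x,y)\in R$.

Two gadgets must cut a shared side at the same position, since otherwise the two copies of that side contain an intact path between its ends. Consecutive triangles around a vertex $v$ share a column, so they all have the same $y$, which we call $y_v$. For an edge $e=uv$, a triangle at $u$ and a triangle at $v$ share a base ending in $e$, so they have the same $x$. The $x$-th allowed pair of $e$ thus consists of the $y_u$-th value of $u$ and the $y_v$-th value of $v$. These values form a solution.

Finally, replace each edge of weight $w$ by $w$ disjoint paths of length two. This preserves both properties and the embedding, and all weights are polynomial in $\Delta$. ∎

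The instance is therefore equivalent to the CSP both for the complete demand graph and for the complete tripartite graph on the three types. We can also *merge the types*, by identifying all terminals of each type. This gives an equivalent instance whose demand graph is a triangle. Each identification costs at most one handle, so the orientable genus grows by at most $2|E(P)|+2$.

### 4.3 From 3-Coloring to Constraint Satisfaction

**Lemma 4.3.** *Fix integers $d\ge0$ and $r\ge2$, and let $k=2^d$. There is a connected simple graph $P$ with at most $2kr^2$ edges and orientable genus at most $2k-2$ that has the following property. Deciding 3-colorability of an $N$-vertex graph $\Gamma$ of maximum degree at most 4 reduces, in time $(N3^L)^{O(1)}$, to a CSP on $P$ with $\Delta=9^L$. Here*
$$L=\frac{8(d+1)N}{kr}+O_{d,r}(1).$$

*Proof.* **The graph.** The de Bruijn digraph on $\{0,1\}^d$ has one arc for each word of length $d+1$, leading from its prefix of length $d$ to its suffix of length $d$. It has $2k$ arcs, two of which are loops. Every node has two outgoing and two incoming arcs.

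Replace each node by an $r\times r$ grid, with rows numbered downwards and columns numbered rightwards. Assign the top and right sides of the grid to the outgoing arcs, and the bottom and left sides to the incoming arcs. For each arc that is not a loop and each $i\in[r]$, join the $i$-th vertices of its two sides, omitting duplicate edges.

The resulting graph $P$ has at most $2kr(r-1)+2kr=2kr^2$ edges. Outgoing sides are numbered clockwise and incoming sides counterclockwise, so the edges of one arc can be drawn together on one handle. Hence the orientable genus is at most $2k-2$.

For $q,z\in\{0,1\}^d$, the $d+1$ consecutive subwords of length $d$ of the word $qz$ form a walk from $q$ to $z$, which we call a *route*. In particular, $P$ is connected. A given node occurs at a given position in exactly $k$ routes, so it lies on at most $(d+1)k$ routes.

**Routing $\Gamma$.** We may assume that $\Gamma$ has no isolated vertices. Distribute its vertices as evenly as possible among the $kr$ *homes* $(q,i)\in\{0,1\}^d\times[r]$. For each unordered pair of homes, equal or not, distribute the edges between them as evenly as possible among the $k$ *meeting points* $z\in\{0,1\}^d$.

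A home contains at most $4N/(kr)+4$ ends of edges. Thus, for each home and each $z$, at most $4N/(k^2r)+O_{d,r}(1)$ vertices of that home lie on an edge with meeting point $z$.

For a vertex $v$ with home $(q,i)$, define $A_v\subseteq V(P)$ as follows. For each edge at $v$, with meeting point $z$, include row $i$ and column $i$ of every grid on the route from $q$ to $z$. These sets have three properties.

- Each $A_v$ is connected, since row $i$ and column $i$ together contain the $i$-th vertex of all four sides.
- If $uv\in E(\Gamma)$, then $A_u$ and $A_v$ intersect. In the grid of the meeting point, the row of $u$ meets the column of $v$.
- Each vertex $p$ of $P$ lies in at most $L$ of the sets. Suppose that $p\in A_v$ is in row $i$ and column $j$ of its grid. Then, for one of the at most $(d+1)k$ routes $(q,z)$ through this grid, $v$ has home $(q,i)$ or $(q,j)$ and lies on an edge with meeting point $z$. This leaves at most $2(d+1)k\cdot4N/(k^2r)+O_{d,r}(1)$ choices for $v$.

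**The CSP.** The values of $p\in V(P)$ are the proper 3-colorings of the subgraph of $\Gamma$ induced by $\{v:p\in A_v\}$. An edge of $P$ allows the pairs of colorings that agree on their common vertices. There are at most $3^L$ values per vertex and $9^L$ pairs per edge.

A proper 3-coloring of $\Gamma$ restricts to a solution. Conversely, a solution gives each $v$ a single color, because $A_v$ is connected. This coloring is proper, because the sets of adjacent vertices intersect. ∎

### 4.4 Choosing the Parameters

*Proof of Theorem 1.5.* Let $k=2^d$ be the largest power of two not exceeding $\max\{1,\vec g/20\}$. Then $k=\Theta(\vec g+1)$, $d+1=O(\log(\vec g+2))$, and $2k-2\le\vec g$.

For $r\ge2$, apply Lemma 4.3 and then Lemma 4.2, using a fixed embedding of $P$ of minimum orientable genus. This gives an equivalent instance with orientable genus at most $2k-2$ and at most $4kr^2+2\le5kr^2$ terminals. The time needed is $2^{O((d+1)N/(kr))}$, up to a factor depending only on $d$ and $r$. It therefore suffices to choose $r$ with $kr=\Omega(\sqrt{\vec g^{\,2}+\vec gt+t})$ while respecting the bounds on genus and terminals.

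- **$t\ge20k$.** Take $r=\lfloor\sqrt{t/(5k)}\rfloor\ge2$. There are at most $t$ terminals, and $kr=\Omega(\sqrt{kt})$. This suffices, because $\vec g^{\,2}+\vec gt+t=O(kt)$.
- **$t<20k$ and $\vec g\ge20$.** Take $r=2$ and merge the types. There are three terminals, and the orientable genus is at most $(2k-2)+(16k+2)\le\vec g$. This suffices, because $\vec g^{\,2}+\vec gt+t=O(k^2)$.

In the remaining case $\vec g<20$ and $t<20$, so $\rho$ is bounded by an absolute constant. For $\kappa$ large enough, we can test all $3^N$ colorings and output a fixed planar yes- or no-instance with three terminals. ∎

**Remark 4.4.** Lemma 4.2 also gives the W[1]-hardness results of [8] for projection-closed classes. Finding a clique of size $\ell\ge2$ in a graph is a CSP on the $\ell\times\ell$ grid. The values at position $(i,j)$ are the ordered pairs of vertices that are equal if $i=j$ and adjacent if $i\ne j$. Neighbors in a row must agree in the first entry, and neighbors in a column must agree in the second.

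The lemma turns this CSP into a planar instance with $O(\ell^2)$ terminals, or, after merging the types, into a three-terminal instance of orientable genus $O(\ell^2)$. So unweighted $\mathrm{Multicut}(\mathcal H)$ is W[1]-hard parameterized by $\vec g$ in cases 2 and 3 of Theorem 1.1. In case 3, it is also W[1]-hard on planar graphs parameterized by $t$.

## References

[1] E. W. Chambers, J. Erickson, K. Fox, and A. Nayyeri. Minimum cuts in surface graphs. *SIAM J. Comput.* 52, 2023. arXiv:1910.04278.

[2] V. Cohen-Addad, É. Colin de Verdière, D. Marx, and A. de Mesmay. Almost tight lower bounds for hard cutting problems in embedded graphs. *J. ACM* 68, 2021. arXiv:1903.08603.

[3] É. Colin de Verdière. Multicuts in planar and bounded-genus graphs with bounded number of terminals. *Algorithmica* 78, 2017. arXiv:1502.00911.

[4] R. Curticapean, S. Döring, D. Neuen, and J. Wang. Can you link up with treewidth? arXiv:2410.02606.

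[5] M. Cygan, F. V. Fomin, A. Golovnev, A. S. Kulikov, I. Mihajlin, J. Pachocki, and A. Socała. Tight lower bounds on graph embedding problems. *J. ACM* 64, 2017. arXiv:1602.05016.

[6] E. Dahlhaus, D. S. Johnson, C. H. Papadimitriou, P. D. Seymour, and M. Yannakakis. The complexity of multiterminal cuts. *SIAM J. Comput.* 23, 1994.

[7] V. Dujmović, P. Morin, and D. R. Wood. Layered separators in minor-closed graph classes with applications. *J. Combin. Theory Ser. B* 127, 2017. arXiv:1306.1595.

[8] J. Focke, F. Hörsch, S. Li, and D. Marx. Multicut problems in embedded graphs: The dependency of complexity on the demand pattern. arXiv:2312.11086. Conference version in SoCG 2024.

[9] J. R. Gilbert, J. P. Hutchinson, and R. E. Tarjan. A separator theorem for graphs of bounded genus. *J. Algorithms* 5, 1984.

[10] F. Hörsch and D. Marx. Multicut problems in almost-planar graphs: The dependency of complexity on the demand pattern. arXiv:2504.21624.

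[11] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.

[12] Karthik C. S., D. Marx, M. Pilipczuk, and U. Souza. Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof. SOSA 2024.

[13] K. Kawarabayashi, B. Mohar, and B. Reed. A simpler linear time algorithm for embedding graphs into an arbitrary surface and the genus of graphs of bounded tree-width. FOCS 2008.

[14] D. Marx. Can you beat treewidth? *Theory of Computing* 6, 2010.

[15] D. Marx. A tight lower bound for planar multiway cut with fixed number of terminals. ICALP 2012.

[16] MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.

[17] B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.

[18] L. G. Valiant and G. J. Brebner. Universal schemes for parallel communication. STOC 1981.
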